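\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{{\sc Theorem}}
\newtheorem{prop}{{\sc Proposition}}
\newtheorem{lemma}{{\sc Lemma}}
\newtheorem{cor}{{\sc Corollary}}
\newtheorem{defn}{{\sc Definition}}
\newtheorem{fact}{{\sc Fact}}
\newtheorem{step}{{\sc Step}}
\newenvironment{proof}{\noindent{\sl Proof\/}:\enspace}{\hfill$\blacksquare$\vspace{12pt}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sm}{\setminus}
\newcommand{\lst}[1]{\langle #1\rangle}

\begin{document}
\title{{\bf Equity in package auctions with non-quasilinear preferences}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller has several objects, and an agent may be assigned any package of them. Preferences over (package, payment) pairs are classical, so they may display complementarities and income effects. We determine, up to ties, all mechanisms that are strategy-proof and individually rational and satisfy equal treatment of equals, no wastage, and no subsidy. Every such mechanism divides the objects into lots that do not depend on the reports. At every profile in an explicit open and dense set, it sells at most one lot to each agent, at the minimum Walrasian equilibrium prices of the lots. The numbers of agents and objects are arbitrary, and we do not assume efficiency, non-bossiness, or continuity. Exceptions at ties do exist. Adding continuity removes them and gives an exact characterization.
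\end{abstract}

\section{Introduction}

A government selling spectrum, land, or mining rights must decide how to package them. One option is to draw up lots in advance and let each bidder win at most one, as in the British 3G auction \citep{BK02}. Another is to let the bids decide which objects go together. With quasilinear preferences, the Vickrey--Clarke--Groves (VCG) mechanism implements the second option in dominant strategies. Payments in these auctions are large, however, and once income effects are allowed, efficiency and strategy-proofness become incompatible for bidders who want several objects \citep{KS16}.

A public seller can give up efficiency more easily than impartiality. It is therefore natural to ask what remains possible if we require only {\it equal treatment of equals} (ETE): agents who report the same preference are equally well off. Following \citet{KMS26}, call a mechanism {\it desirable} if it is strategy-proof and individually rational, satisfies ETE, assigns every object, and never pays an agent. They prove that when agents can receive only one object, and outnumber the objects, the minimum Walrasian equilibrium price (MWEP) mechanism is the only desirable mechanism on the classical domain.

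We solve the problem when agents can receive arbitrary packages. The axioms now appear to leave a great deal of room. They do not say which packages are sold or how many agents win, and they allow both to depend on all reports, including those of the losers.

We show that this room exists only at ties (Theorem~\ref{th:main}). Every desirable mechanism has a fixed partition of the objects into lots. At every profile without ties, it gives each agent at most one lot and charges the minimum Walrasian equilibrium prices of the lots. The profiles without ties form an open and dense set that does not depend on the mechanism. An example shows that the qualification about ties is needed. If welfare is also required to be continuous in the reports, the fixed-lot MWEP mechanisms are exactly the desirable ones (Theorem~\ref{th:cont}).

Thus unit demand, usually an assumption on preferences or institutions, emerges as a consequence of the axioms. A seller who accepts them and wants to be robust to income effects has, apart from ties, only one decision to make: how to draw the lots.

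The result concerns deterministic mechanisms and uses the full classical domain. It fails on the quasilinear domain, where the VCG mechanism is desirable.

\section{Related literature}

For unit-demand agents, \citet{DG85} prove that the MWEP mechanism is strategy-proof, and \citet{MS15} characterize it using efficiency. Characterizations based on fairness are given by \citet{AS12} for identical objects and quasilinear preferences, and by \citet{Adachi14} and \citet{Tierney19} with a continuity axiom. \citet{KMS20} show that every desirable mechanism gives each agent at least her MWEP welfare. \citet{KMS26} strengthen this to uniqueness on the classical domain.

For multi-demand agents with income effects, the limits of efficient design are studied by \citet{KS16}, \citet{Baisa20}, and \citet{MM21}. The closest paper to ours is \citet{SS25}. They introduce the mechanisms that we characterize, under the name {\it bundling unit-demand minimum price Walrasian rules}. Their characterization assumes {\it constrained efficiency}, that is, Pareto efficiency relative to the set of object allocations admitted by the mechanism. We make no such assumption. \citet{Le15} studies symmetric and non-wasteful package auctions with hard budgets, assuming non-bossiness.

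Our result also belongs to the line of work, started by \citet{Roberts79}, that describes strategy-proof mechanisms without fixing an objective. In package auctions, the known analogues of Roberts' theorem use further conditions, such as independence of irrelevant alternatives \citep{LMN03} or a restriction to two bidders \citep{DS08}. A central obstacle is that one agent can affect how objects are divided among the others. Most of our proof is devoted to this obstacle. For public decisions with non-quasilinear preferences, \citet{MMP18} obtain a dictatorship theorem.

Three ideas in the proof come from earlier work. Our priority preferences extend the favoring preferences of \citet{MS15} and the two-level preferences of \citet{KMS26}. Applying ETE by letting one agent copy another is standard in the fairness papers above. Case~2 of Step~\ref{st:dom} adapts the welfare-bound argument of \citet{KMS20}.

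\section{Model and definitions}

Let $N=\{1,\dots,n\}$ be a set of $n\ge 2$ agents and $M$ a set of $m\ge1$ objects. No relation between $n$ and $m$ is assumed. A {\bf package} is a subset of $M$. A {\bf bundle} is a pair $z=(S,t)$ of a package and a payment $t\in\mathbb R$.

\subsection{Classical preferences}

\begin{defn}
A complete and transitive preference over bundles is {\bf classical} if it has the following properties.
\begin{enumerate}
\item {\bf Money monotonicity.} If $t<t'$, then $(S,t)$ is strictly preferred to $(S,t')$.
\item {\bf Object monotonicity.} If $S\supsetneq T$, then $(S,t)$ is strictly preferred to $(T,t)$.
\item {\bf Continuity.} Upper and lower contour sets are closed.
\item {\bf Possibility of compensation.} For every bundle $z$ and package $S$, some $(S,t)$ is indifferent to $z$.
\end{enumerate}
\end{defn}

A classical preference has a unique utility representation $u_i$ with $u_i(\emptyset,t)=-t$, and we identify the two. The functions so obtained are those that satisfy this normalization, are strictly increasing in $S$, and are decreasing bijections of $\mathbb R$ in $t$. Let $\mathcal U$ be the set of these functions, with the topology of pointwise convergence. By monotonicity, pointwise convergence is uniform on compact sets. The {\bf valuation} $v_i(S)$ is defined by $u_i(S,v_i(S))=0$.

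A {\bf profile} is an element $u\in\mathcal U^n$. For $W\subseteq N$, we write $u_W$ for a subprofile. We write $u_{-i}$ and $u_{-ij}$ for subprofiles that omit one or two agents.

\subsection{Mechanisms}

An {\bf allocation} gives each agent a bundle, with pairwise disjoint packages. A {\bf mechanism} $f$ selects an allocation $(f_i(u))_{i\in N}$ at each $u\in\mathcal U^n$. The {\bf menu} of agent $i$ at $u_{-i}$ is
\[
O_i(u_{-i})=\{f_i(u_i,u_{-i}):u_i\in\mathcal U\}.
\]

\begin{defn}
A mechanism $f$ is {\bf desirable} if the following hold for all profiles $u$ and agents $i,j$.
\begin{enumerate}
\item {\bf Strategy-proofness.} $f_i(u)$ maximizes $u_i$ on $O_i(u_{-i})$.
\item {\bf Individual rationality (IR).} $u_i(f_i(u))\ge0$.
\item {\bf Equal treatment of equals (ETE).} If $u_i=u_j$, then $u_i(f_i(u))=u_j(f_j(u))$.
\item {\bf No wastage (NW).} Every object is assigned at $u$.
\item {\bf No subsidy (NS).} Every payment at $u$ is nonnegative.
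\end{enumerate}
It is {\bf continuous} if $u^\nu\to u$ implies $u_i^\nu(f_i(u^\nu))\to u_i(f_i(u))$ for every $i$.
\end{defn}

\section{A characterization of the fixed-lot MWEP mechanisms}

Let $\cP$ be a partition of $M$ into at most $n$ nonempty {\bf lots}. An {\bf option} is a lot or $\emptyset$. A price vector gives each option $L$ a price $p_L\ge0$, with $p_\emptyset=0$. Agent $i$ {\bf demands} the options $L$ that maximize $u_i(L,p_L)$.

\begin{defn}
A {\bf Walrasian equilibrium} for $\cP$ at $u$ consists of a price vector $p$ and a demanded option $\mu(i)$ for each agent $i$, such that no lot is assigned twice and every unassigned lot has price zero.
\end{defn}

In fact every lot is assigned. Otherwise some agent would receive $\emptyset$ although a lot is free. We use two known results on unit-demand markets, applied to the lots.

\begin{fact}[\citet{DG85}]\label{f:dg}
At every profile there is a coordinatewise minimum Walrasian equilibrium price vector. Any mechanism that always selects an equilibrium at these prices is strategy-proof.
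\end{fact}

\begin{fact}[\citet{MT10,MS15}]\label{f:under}
A Walrasian equilibrium price vector is the minimum one if and only if, for every nonempty set $\mathcal T$ of lots with positive prices, more than $|\mathcal T|$ agents demand some lot in $\mathcal T$.
\end{fact}

Let $Z^{\min}_{\cP}(u)$ be the set of allocations $(\mu(i),p_{\mu(i)})_{i\in N}$ arising from equilibria at the minimum prices. A {\bf $\cP$-MWEP mechanism} selects an element of $Z^{\min}_\cP(u)$ at every $u$. It is desirable: Fact~\ref{f:dg} gives strategy-proofness, and the other axioms are immediate.

\begin{defn}
A {\bf tie} in a subprofile consists of $q\ge1$ distinct agents $i_1,\dots,i_q$ and bundles $z_0,\dots,z_q$ such that
\begin{enumerate}
\item $z_0$ and $z_q$ have zero payments, and the other bundles have positive payments;
\item for each $s$, the bundles $z_{s-1}$ and $z_s$ have different packages, and $i_s$ is indifferent between them.
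\end{enumerate}
A subprofile without ties is {\bf regular}.
\end{defn}

For example, two agents with the same valuation of a nonempty package form a tie. Regular profiles are open and dense in $\mathcal U^n$ (Lemma~\ref{l:reg}). Among quasilinear profiles, those with a tie lie in finitely many hyperplanes.

\begin{theorem}\label{th:main}
Let $f$ be a desirable mechanism. There is a unique partition $\cP$ of $M$ into at most $n$ lots such that
\begin{enumerate}
\item[(i)] whenever $u_{-i}$ is regular, agent $i$ has the same menu under $f$ as under a $\cP$-MWEP mechanism;
\item[(ii)] $f(u)\in Z^{\min}_\cP(u)$ at every regular profile $u$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:cont}
A mechanism is desirable and continuous if and only if it is a $\cP$-MWEP mechanism for some partition $\cP$ of $M$ into at most $n$ lots.
\end{theorem}

Both proofs are in the appendix. None of the axioms in Theorem~\ref{th:cont} can be dropped: each mechanism below violates only the one named.

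\begin{itemize}
\item \textsc{Strategy-proofness.} Sell $M$ to an agent with the highest $v_i(M)$, at that price.
\item \textsc{Individual rationality.} Sell $M$ by a second-price auction in which losers pay $1$. Agent $i$'s bid is the payment $t$ that makes $(M,t)$ indifferent to $(\emptyset,1)$.
\item \textsc{No subsidy.} Use the same auction with $-1$ in place of $1$.
\item \textsc{Equal treatment of equals.} Always give $M$ to agent $1$, with no payments.
\item \textsc{No wastage.} Always give everyone $(\emptyset,0)$.
\item \textsc{Continuity.} Let $n\ge4$ and $m=2$. Take an MWEP mechanism with two lots and modify it as follows. When all agents other than $i$ report the same preference, with valuation $v$, offer $i$ the extra bundle $(M,v(M)+1)$. If she strictly prefers it to her MWEP bundle, she gets it and the others get $(\emptyset,0)$. The others lose nothing, since three or more identical agents have zero MWEP utility, and none of them is offered an extra bundle at that profile. So each agent always gets a best bundle from a set that depends only on the others' reports, and the mechanism is desirable.
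\end{itemize}

The last example also shows that regularity cannot be removed from Theorem~\ref{th:main}.

\section{Connection to earlier characterizations}

The theorem of \citet{KMS26} applies to a mechanism that is already known to sell fixed lots, at most one per agent, to more agents than there are lots. Its conclusion holds at all profiles, including those with ties. Theorem~\ref{th:main} derives the fixed lots and the one-lot restriction, which that result takes as given.

\begin{cor}
If a desirable mechanism assigns two objects to the same agent at one regular profile, it assigns them to the same agent at every regular profile. The number of winners is the same at all regular profiles.
\end{cor}

Walrasian allocations are Pareto efficient in the market for lots. Hence the constrained efficiency assumed by \citet{SS25} follows, away from ties, from the other axioms.

\begin{cor}
Let $f$ be desirable, let $\cP$ be its partition, and let $u$ be regular. No allocation that gives each agent an option of $\cP$ makes all agents weakly better off than $f(u)$ and raises weakly more revenue, with at least one strict improvement.
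\end{cor}

\section{Outline of the proof of Theorem~\ref{th:main}}

\subsection{Priority preferences}

The classical domain contains preferences that act like ordered instructions: ``buy $S_1$ if it costs at most $t_1$; failing that, buy $S_2$ if it costs at most $t_2$,'' and so on. We write $\lst{(S_1,t_1),(S_2,t_2),\dots}$ for such a preference. If one agent reports it, no other agent can obtain $S_1$ for $t_1$ or less. Otherwise that agent could copy the report, and ETE would require giving $S_1$ to both. A recursive form of this observation is our only use of ETE.

\subsection{Outline of the proof}

The basic obstruction involves two agents $j,k$ and two objects $a,b$. Suppose that $j$ can buy both objects for $\gamma$, and that $k$ would gladly pay $\beta$ for $b$ alone. Let $j$ want both objects if they cost at most $\gamma$, and $a$ alone otherwise. If $k$ is truthful, she gets neither object. If she reports $\lst{(\{a,b\},\gamma+1),(\{b\},\beta)}$, the pair becomes too expensive for $j$. Provided that $a$ is then available separately, $j$ takes it and $k$ gets $b$. So a mechanism cannot mix the two ways of selling. Step~\ref{st:pair} makes this precise.

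The conclusion is only local, because the choice between the two ways of selling may depend on the remaining $n-2$ agents. An agent whose valuations are far below everyone else's seems free to make that choice. Steps~\ref{st:high}--\ref{st:const} rule this out. We first show that agents who insist on a single object at a high price have no such influence. We then take a smallest group $W$ that does. We let one outside agent take the objects that are normally sold with $a$, and apply the theorem inductively to the remaining market. By minimality, each member of $W$ faces a normal menu there, and we arrange that one of them buys a given object $c$. The outside agent faces all of $W$, so her menu is abnormal, and her preference is designed so that she then buys $c$ as well.

This yields fixed lots. Steps~\ref{st:lots}--\ref{st:end} show that there are at most $n$ of them, that nobody receives two, and that their prices are the minimum Walrasian ones.

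\section{Conclusion}

When arbitrary income effects are possible, strategy-proofness and a minimal equity requirement leave the bids no role, away from ties, in deciding how objects are packaged. We do not describe all the ways in which a desirable mechanism can behave at ties. It also remains open how far the domain can be reduced, and what becomes possible with lotteries or reserve prices.

\appendix
\section{Proofs of Theorems \ref{th:main} and \ref{th:cont}}

\subsection{Preliminaries}

From now on, bundles have nonnegative payments. We write $a$ for $\{a\}$ and $ab$ for $\{a,b\}$. A bundle {\it contains} what its package contains. A bundle $(S,t)$ {\bf dominates} $(T,s)$ if $S\supseteq T$ and $t\le s$.

Consider a mechanism satisfying strategy-proofness, IR, and NS. No bundle in a menu dominates another one, so menus are finite. Every menu has a bundle with zero payment, because the agent can report arbitrarily small valuations. An agent who gets $\emptyset$ pays zero. Let $\pi_i(S)$ be the least payment for a bundle containing $S$ in $i$'s menu, with $\pi_i(S)=\infty$ if there is none. The subprofile $u_{-i}$ will be clear from the context.

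Fix an injective, strictly increasing function $w:2^M\to[0,1]$ with $w(\emptyset)=0$.

\begin{lemma}\label{l:reg}
If $u_W$ is regular, $i\notin W$, and $u_i\in\mathcal U$, then $(u_W,u_i+\eta w)$ is regular for all but finitely many $\eta>0$. Regular profiles are open and dense.
\end{lemma}
\begin{proof}
A tie must involve $i$. Its agents and packages determine the two bundles between which $i$ is indifferent, by working inward from the two ends. This gives finitely many pairs of bundles, and each pair is indifferent for at most one $\eta$. Density follows by perturbing the agents one at a time.

For openness, take a convergent sequence of profiles with ties. Along a subsequence, the ties use the same agents and packages, and their payments converge. In the limit, the segment between the first two zero payments is a tie.
\end{proof}

\noindent{\bf Priority preferences.} Take bundles $z_s=(S_s,t_s)$, $s=1,\dots,q$, with nonempty packages, and numbers $0<\eta\le\varepsilon<1$. Let $K=2+\max_s t_s$ and $\varphi(x)=\min\{1,\max\{0,1-x/\varepsilon\}\}$. The preference $\lst{z_1,\dots,z_q}\in\mathcal U$ is
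\[
u(T,t)=K\max_{s:\,S_s\subseteq T}\,(q+1-s)\,\varphi(t-t_s)+\eta w(T)-t,
\]
where an empty maximum is $0$. The list may be empty. The formula gives the following properties.
\begin{enumerate}
\item[(P1)] $u(z_s)>0$. Every bundle weakly preferred to $z_s$ dominates $(S_{s'},t_{s'}+\varepsilon)$ for some $s'\le s$.
\item[(P2)] $v(T)\le\varepsilon+\max\{t_s:S_s\subseteq T\}$.
\item[(P3)] Fix a menu, and call $z_s$ {\it available} if some bundle in the menu dominates it. For small $\varepsilon$, the agent gets a bundle dominating the first available entry. If that entry is itself in the menu, she gets exactly that entry. If no entry is available, she pays zero.
\end{enumerate}
Unless stated otherwise, $\varepsilon$ is small enough for the finitely many menus and strict inequalities at hand. By Lemma~\ref{l:reg}, we can choose $\eta$ to preserve the regularity of finitely many subprofiles. We can also choose it to avoid any finite set of preferences.

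For a partition $\cP$ with at most $n$ lots, let $O_i^{\cP}$ denote the menus of a $\cP$-MWEP mechanism. Given an equilibrium $(\mu,p)$, call $i$ a {\bf winner} if $\mu(i)\ne\emptyset$.

\begin{lemma}\label{l:walras}
Let $(\mu,p)$ be a minimum price equilibrium for $\cP$ at $u$.
\begin{enumerate}
\item[(i)] If $u$ is regular, an option with price zero is demanded only by agents assigned to it. In particular, winners have positive utility.
\item[(ii)] An allocation that assigns all objects and gives each $i$ a best bundle in $O^\cP_i(u_{-i})$ belongs to $Z^{\min}_\cP(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Draw an arrow from $L$ to $\mu(h)$ whenever $h$ demands $L$. From every lot with a positive price, some option with price zero can be reached. Otherwise the reachable lots would be demanded only by their owners, contrary to Fact~\ref{f:under}. Now suppose that $i$ demands an option other than $\mu(i)$ with price zero. Follow a shortest path, possibly of length zero, from $\mu(i)$ to an option with price zero. Its arrows belong to distinct agents other than $i$. Together with $i$, they form a tie.

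(ii) It suffices to show that $t\ge p_L$ whenever $L$ is a lot and $(L,t)\in O_i^\cP(u_{-i})$. For a best bundle, this forces $t=p_L$ and $L$ to be demanded. Let $p'$ be the minimum prices at a profile $(u_i',u_{-i})$ where $i$ gets $(L,t)$. Suppose that $L\in\mathcal T=\{L':p'_{L'}<p_{L'}\}$. By Fact~\ref{f:under}, at least $|\mathcal T|$ agents other than $i$ demand a lot in $\mathcal T$ at $p$. At $p'$ they demand only lots in $\mathcal T$. This is impossible, since $i$ also gets a lot in $\mathcal T$.
\end{proof}

The induction needs a substitute for ETE that is inherited by submarkets. Fix a finite set $E\subseteq\mathcal U$ of {\it exceptional} preferences.

\begin{defn}
The empty subprofile blocks nothing. Recursively, $u_I$ {\bf blocks} a bundle $z$ if there are an agent $i\in I$ with $u_i\notin E$ and an object $y$ such that every bundle that $i$ weakly prefers to $z$ contains $y$ or is blocked by $u_{I\sm i}$.

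A mechanism is {\bf admissible} if it satisfies strategy-proofness, IR, NW, and NS, and, for some finite $E$, no agent outside a set $I$ ever gets a bundle blocked by $u_I$.
\end{defn}

Blocking is preserved when $I$ is enlarged, and when $z$ is replaced by a bundle that dominates it. The bundle $(\emptyset,0)$ is never blocked, so $u_i(z)>0$ in the definition. Priority preferences will always be chosen outside $E$. By (P1), $\lst{z_1,\dots,z_q}$ blocks $z_s$ whenever $S_1,\dots,S_s$ have an object in common.

\begin{lemma}\label{l:block}
A desirable mechanism is admissible, with $E=\emptyset$.
\end{lemma}
\begin{proof}
We use induction on $|I|$. Suppose that $h\notin I$ gets a bundle $z$ blocked by $u_I$ through $i$ and $y$. Let $h$ report $u_i$ instead. By strategy-proofness and ETE, both $h$ and $i$ get bundles that $u_i$ weakly prefers to $z$. By induction, neither bundle is blocked by $u_{I\sm i}$. So both contain $y$, which is infeasible.
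\end{proof}

Theorem~\ref{th:main} therefore follows from the next statement.

\begin{prop}\label{p:main}
The conclusion of Theorem~\ref{th:main} holds for every admissible mechanism.
\end{prop}

We prove it by induction on $n\ge2$, for all $M$ at once. The induction hypothesis is used only in Step~\ref{st:const}, and only when $n\ge3$. Fix an admissible mechanism $f$.

A preference $u_i\notin E$ is {\bf $a$-keyed at level} $\alpha>0$ if $u_i(a,\alpha)>u_i(M\sm a,0)$. Such a preference blocks $(a,\alpha)$, so any other agent who gets $a$ pays more than $\alpha$. If $\pi_i(a)\le\alpha$, then $i$ herself gets $a$.

The following terms refer to a given pair of distinct objects $a,b$. A preference is {\bf keyed} if it is $a$-keyed or $b$-keyed at some level. A number $\alpha>0$ is an {\bf $a$-threshold} for $u_W$ if, whenever all agents outside $W$ report keyed preferences, no member of $W$ pays $\alpha$ or more for a package containing $a$ but not $b$. By IR:
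\begin{itemize}
\item every positive $\alpha>\max_{h\in W}v_h(M\sm b)$ is an $a$-threshold for $u_W$;
\item if $\alpha$ is an $a$-threshold for $u_W$ and $u_l$ is keyed, then every $\alpha'\ge\alpha$ with $\alpha'>v_l(M\sm b)$ is an $a$-threshold for $(u_W,u_l)$.
\end{itemize}
A preference is {\bf $a$-high} over $u_W$ if it is $a$-keyed at a level that is an $a$-threshold for $u_W$. The definitions for $b$ are symmetric, and {\bf high} means $a$-high or $b$-high. If all agents outside $W$ are keyed and one of them is $b$-high, then no member of $W$ gets $b$ without $a$.

\begin{lemma}\label{l:price}
(i) $\pi_i(a)\le\max_{h\ne i}v_h(M)$ for every object $a$.

(ii) If $\pi_i(ab)=\infty$ and $\alpha$ is an $a$-threshold for $u_{-i}$, then $\pi_i(a)\le\alpha$.
\end{lemma}
\begin{proof}
(i) Otherwise, let $i$ report $\lst{(a,t)}$ with $\max_{h\ne i}v_h(M)<t<\pi_i(a)$. She does not get $a$. By NW someone else does, and pays more than $t$. This violates IR.

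(ii) Otherwise, let $i$ report $\lst{(ab,H),(a,\alpha)}$ with $H>\max_{h\neq i}v_h(M)$. She does not get $a$. The agent who does pays more than $\alpha$, and so also gets $b$. That agent then pays more than $H$, violating IR.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

\begin{step}[Two agents]\label{st:pair}
Let $W=N\sm\{j,k\}$ and fix $u_W$. Suppose that, against some $b$-high preference of $k$, the menu of $j$ has a bundle containing $a$ but not $b$. Then, whenever one of $j,k$ reports a high preference, no bundle in the other's menu contains $ab$.
\end{step}
\begin{proof}
Throughout, $H$ denotes a number larger than $v_h(M)$ for all $h\in W$.

\medskip\noindent\textsc{Claim 1:} {\it Let $u_k'$ be $b$-high, let $j$'s menu against $u'_k$ have a bundle $z$ containing $a$ but not $b$, and let $\beta\ge v'_k(M\sm a)$. If $u_k(b,\beta)>u_k(M\sm ab,0)$, then $\pi_j(ab)=\infty$ against $u_k$.}

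\medskip
Note that $\beta$ exceeds the level of $u_k'$, so it is a $b$-threshold. Suppose that $\pi_j(ab)=\gamma<\infty$ against $u_k$. Take $H>\gamma+\beta+2$ and let $j$ report $\lst{z,(a,H)}$. Against $u'_k$ she gets $z$. No member of $W$ gets $b$ without $a$, so $k$ gets $b$, and she pays at most $\beta$. Thus $\pi_k(b)\le\beta$ and $\pi_k(a)>H$ against this report of $j$.

Now let $k$ report
\[
u_k''=\lst{(ab,\gamma+1),(b,\beta)},
\]
with $\varepsilon$ so small that $u_k(b,\beta+\varepsilon)>u_k(M\sm ab,0)$. She gets $b$ but not $a$. Since no member of $W$ pays more than $H$, agent $j$ gets $a$. So $j$'s menu against $u_k''$ has a bundle $z''$ containing $a$ but not $b$. In that menu $\pi_j(ab)>\gamma+1$, by blocking.

Finally, let $j$ report the keyed preference $\lst{(ab,\gamma),z'',(a,1)}$. Against $u_k$ she gets $ab$, so $k$'s utility is at most $u_k(M\sm ab,0)$. Against $u_k''$ she gets $z''$. Since $u_k''$ is $b$-high, $k$ then gets $b$, and by (P2) pays at most $\beta+\varepsilon$. So $k$ gains by reporting $u_k''$ instead of $u_k$. This proves Claim~1.

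\medskip\noindent\textsc{Claim 2:} {\it Against every $a$-high $u_j$, the menu of $k$ has a bundle containing $b$ but not $a$.}

\medskip
Let $u_j$ be $a$-keyed at the threshold $\alpha$. Let $u_k=\lst{(b,H)}$, with $H$ large and $\varepsilon<\alpha$. By the hypothesis and Claim~1, $\pi_j(ab)=\infty$. By Lemma~\ref{l:price}(ii), $\pi_j(a)\le\alpha$. So $j$ gets $a$ but not $b$, and $b$ goes to $k$. This proves Claim~2.

Claim~2 gives the hypothesis of this step with $(j,a)$ and $(k,b)$ interchanged. Applying Claim~2 again, we see that the hypothesis holds for {\it every} $b$-high preference of $k$. Let $u_k$ be $b$-keyed at a threshold $\beta_0$. Claim~1, with $u_k'=\lst{(b,\beta_0)}$ and $\beta=\beta_0+\varepsilon$ for small $\varepsilon$, gives $\pi_j(ab)=\infty$ against $u_k$. Symmetrically, $\pi_k(ab)=\infty$ against every $a$-high $u_j$.

It remains to interchange the agents while keeping the objects fixed. Let $u_j=\lst{(b,H+1)}$ and $u_k=\lst{(b,H),(a,H)}$. Both are $b$-high. Agent $j$ gets $b$ by Lemma~\ref{l:price}(i), and does not get $a$ by the previous paragraph. By (P1), the pair $(u_j,u_k)$ blocks $(a,H)$, so $a$ goes to $k$. Thus the hypothesis also holds with $j$ and $k$ interchanged, which gives the two remaining cases.
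\end{proof}

Say that $u_{-j}$ {\bf separates} $a$ and $b$ if $\pi_j(ab)=\infty$ against $u_{-j}$. The next step extends this notion to smaller subprofiles, including the empty one.

\begin{step}[High agents have no influence]\label{st:high}
Separation can be defined for all $u_W$ with $|W|\le n-2$ so that the following hold.
\begin{enumerate}
\item[(i)] If $l\notin W$ and $u_l$ is high over $u_W$, then $u_W$ separates if and only if $(u_W,u_l)$ does.
\item[(ii)] If $O_i(u_{-i})$ has a bundle containing exactly one of $a,b$, then $u_{-ih}$ separates for some $h\ne i$.
\item[(iii)] If $u_W$ separates, then so does $u_Y$ for some $Y\subseteq W$ with no keyed member.
\end{enumerate}
\end{step}
\begin{proof}
(i) We show by downward induction on $|W|$ that the status of $(u_W,u_l)$, separating or not, is the same for all $l\notin W$ and all high $u_l$. This common status is then assigned to $u_W$.

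Let $|W|=n-2$. If one such subprofile separates, then by Lemma~\ref{l:price}(i) the remaining agent can get each of $a,b$ without the other. By Step~\ref{st:pair}, with $a$ and $b$ interchanged if necessary, all of them separate.

Let $|W|\le n-3$. Take two agents $l,l'\notin W$, possibly equal, with $a$-high preferences $u_l$ and $u'_{l'}$. Choose $h\notin W\cup\{l,l'\}$ and $u_h=\lst{(b,H)}$, with $H$ large and $\varepsilon$ below both levels. Then $u_h$ is high over $(u_W,u_l)$, and $u_l$ is high over $(u_W,u_h)$. By induction, $(u_W,u_l)$, $(u_W,u_l,u_h)$, and $(u_W,u_h)$ have the same status. The same holds for $u'_{l'}$. So all $a$-high additions have one status, which is shared by some $b$-high addition. Symmetrically, all $b$-high additions have one status.

(ii) Say that the bundle $z$ contains $a$. Let $i$ report $\lst{z,(a,H)}$ with $H$ large. She gets $z$, so some $h\neq i$ gets $b$ without $a$ against an $a$-high preference. Now apply Step~\ref{st:pair}.

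Before proving (iii), we define a {\bf ladder} over $u_W$. It is a sequence of $a$-keyed preferences of agents outside $W$ in which each level exceeds $v_h(M)$ for all members $h$ of $W$ and all predecessors $h$ in the sequence. By (i), adding a ladder does not change the status of a subprofile. A ladder remains a ladder when agents are removed from it or from $W$.

(iii) Let $Y\subseteq W$ be minimal such that $u_Y$ separates. Suppose that some $i\in Y$ is keyed, say $b$-keyed at level $t$. Give the agents outside $Y$ a ladder of preferences $\lst{(a,H_s)}$ with $\varepsilon<t$. The top agent gets $a$, by Lemma~\ref{l:price}(i). She does not get $b$, because the others' subprofile separates. The agent $h$ who gets $b$ either is $i$ or pays more than $t$. By (P2), $h\in Y$. By (ii), $u_{-hh'}$ separates for some $h'$. This subprofile is $u_{Y\sm\{h,h'\}}$ plus a ladder, which contradicts minimality.
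\end{proof}

The next three steps prove the following statement.
\begin{quote}
(C)\quad A regular subprofile $u_W$ with $|W|\le n-2$ separates two objects if and only if the empty subprofile does.
\end{quote}
Suppose that (C) fails for a pair that includes $a$. Keeping $a$ fixed, choose a counterexample $(u_W,b)$ with $|W|$ minimal. Then $W\ne\emptyset$, so $n\ge3$. Let $A$ consist of $a$ and the objects that the empty subprofile does not separate from $a$. By minimality,
\begin{equation}\label{e:min}
\text{for all $Z\subsetneq W$ and $x\neq a$,\quad $u_Z$ separates $a$ and $x$ if and only if $x\notin A$.}
\end{equation}
In contrast, $u_W$ separates $a$ and $b$ if and only if $b\in A$.

\begin{step}\label{st:grand}
$A\ne M$.
\end{step}
\begin{proof}
Suppose that $A=M$, so that $u_W$ separates $a$ and $b$. We first note:
\begin{quote}
($*$)\quad Let $x\neq a$. If every agent outside $W$ is $a$-keyed or $x$-keyed, then no $l\in W$ has a bundle containing exactly one of $a,x$ in her menu.
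\end{quote}
Otherwise, by Step~\ref{st:high}(ii) and (iii), some $u_Z$ with $Z\subseteq W\sm l$ would separate $a$ and $x$, contrary to \eqref{e:min}.

By ($*$), every positive number is an $a$-threshold for $u_W$, for the pair $a,b$. Give the agents outside $W$ the preferences $\lst{(a,\delta_1)},\dots,\lst{(a,\delta_q)}$, where $\delta_1>0$, $\delta_s+\varepsilon<\delta_{s+1}$, and $\delta_q+\varepsilon<\min_{l\in W}v_l(M)$. Each is $a$-high over $u_W$ together with its predecessors. For the last agent $j$, Step~\ref{st:high}(i) gives $\pi_j(ab)=\infty$. Lemma~\ref{l:price}(ii) then gives $\pi_j(a)\le\delta_q$. So $j$ gets $a$.

Let $l$ maximize $v_l(M)$ over $W$. By regularity she is the only maximizer. By ($*$), the only nonempty package in her menu is $M$, so she gets $\emptyset$. Hence
\[
\pi_l(a)=\pi_l(M)\ge v_l(M)>\max_{h\ne l}v_h(M),
\]
contradicting Lemma~\ref{l:price}(i).
\end{proof}

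Choose distinct agents $j,k\notin W$. Choose an object $c\notin A$, taking $c=b$ if $b\notin A$. Put $N'=N\sm j$ and $M'=M\sm A$. For each large integer $\nu$, let $j$ report
\[
u_j^\nu=\lst{(ab,(n+3)\nu),\ (a,(n+1)\nu),\ (c,(n+3)\nu)},\qquad\text{with }\varepsilon=1/2.
\]
This preference is $a$-keyed at level $(n+1)\nu$. Say that a preference is on {\bf rung} $\rho$ if it is $a$-keyed at level $(\rho-\frac12)\nu$ and has $v(M)\le\rho\nu+1$. The permitted rungs are $1,\dots,n$, together with $n+2$ when $b\in A$.

\begin{step}[The outside agent]\label{st:probe}
Let $\nu$ be large and let $j$ report $u_j^\nu$. Let the agents in $Z\subseteq W$ report $u_Z$, and let the other agents in $N'$ be on distinct permitted rungs.
\begin{enumerate}
\item[(i)] If $Z\ne W$, then $j$ gets exactly $A$.
\item[(ii)] If $Z=W$, and rung $n+2$ is occupied in case $b\in A$, then $j$'s package contains $c$.
\end{enumerate}
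\end{step}
\begin{proof}
The agents on rungs include $k$, and they form a ladder over $u_Z$.

(i) By \eqref{e:min} and Step~\ref{st:high}(i), no bundle in $j$'s menu contains $a$ and an object outside $A$. By \eqref{e:min} and Step~\ref{st:high}(ii), none contains $a$ and omits an object of $A$. So $A$ is the only package in her menu that contains $a$. By Lemma~\ref{l:price}(i), its price is below $(n+3)\nu$ if $b\in A$, and below $(n+1)\nu$ if $b\notin A$. In both cases this bundle dominates one of her first two entries. By (P1) she gets $a$, and hence $A$.

(ii) Let $b\notin A$, so that $u_W$ does not separate $a$ and $b$. Apply Step~\ref{st:pair} to $j$ and the top agent of the ladder, with $a$ and $b$ interchanged. It shows that $j$'s menu has no bundle containing $b$ but not $a$. Thus $\pi_j(ab)=\pi_j(b)<(n+3)\nu$, and $j$'s package contains $b=c$.

Let $b\in A$, so that $u_W$ separates $a$ and $b$. Then $\pi_j(ab)=\infty$. The agent on rung $n+2$ ensures that $\pi_j(a)>(n+1)\nu+1$. Also $\pi_j(c)<(n+3)\nu$, by Lemma~\ref{l:price}(i). So $j$ gets a bundle weakly preferred to her third entry, and by (P1) it contains $c$.
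\end{proof}

\begin{step}[The submarket]\label{st:const}
Statement (C) holds.
\end{step}
\begin{proof}
For a classical preference $\tilde u$ on the objects $M'$, define a preference on $M$ by
\[
\tilde u^{\nu,\rho}(S,t)=\frac{|S|}{\nu}+
\begin{cases}
\tilde u(S\sm A,t)&\text{if }a\notin S,\\
\max\{\tilde u(S\sm A,t),\ \rho\nu-t\}&\text{if }a\in S.
\end{cases}
\]
For fixed $\tilde u$ and all large $\nu$, it is on rung $\rho$.

Fix a free ultrafilter on the positive integers, and take all limits in $\nu$ along it. Define a mechanism $F$ for $(N',M')$ as follows. Replace each agent $h$'s report $\tilde u_h$ by $\tilde u_h^{\nu,h}$, add $u_j^\nu$, apply $f$, and take the limit of the bundles of $N'$.

We also need variants $F_Z$, for $Z\subsetneq W$. They depend on a reference profile $u'$ for $(N',M')$ in which, for $l\in W$, $u'_l$ is the restriction of $u_l$ to $M'$. The mechanism $F_Z$ is defined like $F$, with two exceptions:
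\begin{itemize}
\item if $l\in Z$ reports $u_l'$, her report is replaced by $u_l$;
\item if $b\in A$ and $k$ reports $u'_k$, her report is replaced by $(u_k')^{\nu,n+2}$.
\end{itemize}

\noindent\textsc{Claim 1:} {\it $F$ is admissible with no exceptional preferences. Each $F_Z$ is admissible with the preferences in $u'$ as its exceptional set.}

\medskip
Fix the reports. By Step~\ref{st:probe}(i), for large $\nu$ the agents in $N'$ share exactly $M'$. On packages within $M'$, each replaced preference differs from the report by at most $m/\nu$. So payments are bounded and the limits exist. Strategy-proofness, IR, NW, and NS pass to the limit.

For the blocking condition, it suffices to prove the following by induction on $|I|$. If $\tilde u_I$ blocks $(S,t)$, then there is $\theta>0$ such that, for all large $\nu$, the replaced preferences of $I$ together with $u_j^\nu$ block $(S,t+\theta)$.

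Let $i$ and $y$ witness that $\tilde u_I$ blocks $(S,t)$. Then $\tilde u_i$ is not exceptional, so it is replaced by $\tilde u_i^{\nu,i}$. For $T\subseteq M'\sm y$, let the real number $s_T$ solve $\tilde u_i(T,s_T)=\tilde u_i(S,t)$. Either $s_T<0$, or $\tilde u_{I\sm i}$ blocks $(T,s_T)$. In the second case, induction supplies a number $\theta_T>0$.

Take $\theta$ small and $\nu$ large, and consider a bundle $(T',s)$ that $\tilde u_i^{\nu,i}$ weakly prefers to $(S,t+\theta)$. Its utility is positive. So if it contains $a$, then $s\le n\nu+1$ and $u_j^\nu$ blocks it. If it contains neither $a$ nor $y$, put $T=T'\sm A$. By continuity, $s_T\ge0$ and $s\le s_T+\theta_T$. So it is blocked by the replaced preferences of $I\sm i$ together with $u_j^\nu$. This proves Claim~1.

\medskip
By the induction hypothesis on $n$, the mechanism $F$ has a partition $\cP'$ of $M'$ into $r'\le n-1$ lots. Each $F_Z$ agrees with $F$ at profiles that avoid the exceptional preferences, and some of these profiles are regular. So each $F_Z$ has the same partition, whatever $u'$ is. Let $C\in\cP'$ be the lot containing $c$.

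We now choose $u'$ on $X=N'\sm W$. Let $s=\min\{|X|,r'-1\}$. Take distinct lots $L_1,\dots,L_s$ other than $C$, and $H>\max_{l\in W}v_l(M)$. Give $s$ agents of $X$ the preferences $\lst{(L_1,H)},\dots,\lst{(L_s,H)}$, and give the rest of $X$ the empty list. Choose $\varepsilon<\min_{l\in W}v_l(C)$, and make $u'$ regular.

At a minimum price equilibrium for $\cP'$ at $u'$, at least $r'-s$ winners belong to $W$. This is clear if $s=|X|$. Otherwise $r'-s=1$. If no member of $W$ won, then $C$ would cost more than $\varepsilon$, and nobody in $X$ would buy it either. By Lemma~\ref{l:walras}(i), these winners have positive utility.

Let $u^\nu$ be the profile of $N$ in which $W$ reports $u_W$, $j$ reports $u_j^\nu$, and $X$ reports the replacements of $u'_X$ used by the mechanisms $F_Z$.

\medskip\noindent\textsc{Claim 2:} {\it If $l\in W$ is a winner at $u'$, then the package in $z_l=\lim_\nu f_l(u^\nu)$ is a lot of $\cP'$ other than $L_1,\dots,L_s$.}

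\medskip
First, $z^\nu_l=f_l(u^\nu)$ contains no object of $A$ when $\nu$ is large. Indeed, if its package is nonempty, let $l$ report $\lst{(a,l\nu),z_l^\nu}$, which is on rung $l$. The first entry is blocked by $u_j^\nu$, so she still gets $z_l^\nu$. By Step~\ref{st:probe}(i), $j$ then gets $A$.

Let $O$ be $l$'s menu under $F_{W\sm l}$ at $u'_{-l}$. By the induction hypothesis, $O=O_l^{\cP'}(u'_{-l})$. The outcomes that define $O$ are limits of $l$'s choices from $O_l(u^\nu_{-l})$, the same menu from which $z_l^\nu$ is chosen. Strategy-proofness therefore gives two comparisons:
\begin{itemize}
\item $u'_l$ weakly prefers $z_l$ to every bundle in $O$. In particular $u_l'(z_l)>0$.
\item Every preference on $M'$ weakly prefers some bundle in $O$ to $z_l$. Applied to $\lst{z_l}$, this shows that some bundle in $O$ dominates $z_l$.
\end{itemize}
By strict monotonicity, $z_l\in O$, so its package is a lot. Finally, each of $L_1,\dots,L_s$ costs more than $H$ in $O$. At a price of at most $H$, the corresponding agent of $X$ would demand only that lot. This proves Claim~2.

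\medskip
So in the limit at least $r'-s$ members of $W$ get distinct lots among the $r'-s$ lots other than $L_1,\dots,L_s$. One of them gets $C$. Hence, for infinitely many $\nu$, a member of $W$ gets $c$ at $u^\nu$. But by Step~\ref{st:probe}(ii), $j$ gets $c$ at $u^\nu$ for all large $\nu$. This contradiction proves (C).
\end{proof}

In the remaining steps, priority preferences are always chosen to preserve regularity. Write $x\sim y$ if $x=y$ or the empty subprofile does not separate $x$ and $y$.

\begin{step}[Fixed lots]\label{st:lots}
The relation $\sim$ is an equivalence relation. Let $\cP$ be its set of classes, which we call lots.
\begin{enumerate}
\item[(i)] If $u_{-i}$ is regular, every package in $i$'s menu is a union of lots.
\item[(ii)] If $x\not\sim y$, $u_{-ih}$ is regular, and $u_h$ is $x$-keyed at a level above $v_g(M)$ for all $g\ne i,h$, then $\pi_i(xy)=\infty$.
\end{enumerate}
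\end{step}
\begin{proof}
Part (ii) follows from (C) and Step~\ref{st:high}(i). By (C) and Step~\ref{st:high}(ii), if $x\sim y$ and $u_{-i}$ is regular, no bundle in $i$'s menu contains exactly one of $x,y$. It remains to check transitivity. Suppose that $x\sim x'\sim y$ and $x\not\sim y$. Take a regular $u_{-i}$ as in (ii). By Lemma~\ref{l:price}(i), some bundle in $i$'s menu contains $x$. It then contains $x'$ and $y$, contradicting (ii).
\end{proof}

\begin{step}[The price of a lot]\label{st:price}
Let $L$ be a lot.
\begin{enumerate}
\item[(i)] If $u_{-k}$ is regular, then $\pi_k(L)\le\max_{h\ne k}v_h(L)$.
\item[(ii)] Let $u_{-i}$ be regular, let $h\ne i$, and let $\beta>0$ exceed $v_g(L)$ for all $g\ne i,h$. Suppose that every bundle that $h$ weakly prefers to $(L,\beta)$ contains $L$ or is blocked by $u_{-ih}$. Then no package in $i$'s menu strictly contains $L$.
\end{enumerate}
\end{step}
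\begin{proof}
(i) Suppose that $\max_{h\ne k}v_h(L)<\beta<\pi_k(L)$. Fix $y\in L$ and a number $H>\beta$ above all $v_h(M)$, $h\ne k$. Consider all pairs of a regular subprofile $u_{-k}$ and a set $D\subseteq M\sm L$ such that
\[
v_h(L)<\beta\ \text{ and }\ v_h(M)<H\quad(h\ne k),\qquad
\pi_k(y)>\beta,\qquad \pi_k(xy)>H\quad(x\in D).
\]
By Step~\ref{st:lots}(i), the given subprofile with $D=\emptyset$ is such a pair. Choose a pair with $|D|$ maximal.

Let $k$ report the priority preference that lists $(xy,H)$ for all $x\in D$, followed by $(y,\beta)$. It blocks all its entries, and $k$ does not get $y$. So some $h\ne k$ gets a bundle $z=(S,t)$ with $y\in S$ and $\beta<t<H$. By blocking, $S\cap D=\emptyset$. By IR, $S\not\subseteq L$. Pick $x\in S\sm L$.

Replace $u_h$ by $\lst{z,(x,H')}$, where $0<H'<H$ and $H'$ exceeds $v_g(M)$ for all $g\ne h,k$. By (P2), the bounds on $h$'s valuations still hold. She still gets $z$, so $k$ still does not get $y$. Hence none of $k$'s entries is available in her new menu, and the inequalities for $\pi_k$ still hold. In addition, $\pi_k(xy)=\infty$ by Step~\ref{st:lots}(ii). So $x$ can be added to $D$, a contradiction.

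(ii) Suppose that $z$ is in $i$'s menu and its package strictly contains $L$. Let $i$ report $\lst z$. She gets $z$, and $v_i(L)\le\varepsilon<\beta$. By (i), $\pi_h(L)<\beta$. So $h$ gets a bundle that contains $L$ or is blocked by $u_{-ih}$. Both are impossible.
\end{proof}

\begin{step}\label{st:count}
There are at most $n$ lots.
\end{step}
\begin{proof}
Suppose not. Choose distinct lots $L_3,\dots,L_n$ (none if $n=2$), and let $B$ be the union of the remaining lots. There are at least three of these. Each agent $g\ge3$ reports $\lst{(L_g,5)}$. Agents $1$ and $2$ report preferences of the form
\[
\lambda(\Lambda,\tau)=\lst{(L_3,\tau),\dots,(L_n,\tau),(\Lambda,\tau)},
\]
where $\Lambda\subseteq B$ is a lot, and they use different values $\tau\in\{1,2,3\}$.

Each $g\ge3$ blocks $(L_g,5)$. Her package contains $L_g$, by Step~\ref{st:price}(i). It equals $L_g$, by Step~\ref{st:price}(ii) with $h\in\{1,2\}$ the agent with the larger $\tau$ and $\beta$ equal to that $\tau$. So agents $1$ and $2$ share $B$.

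If they name different lots $\Lambda$, each one's package contains the lot she names, by Step~\ref{st:price}(i). Suppose that they name the same lot $\Lambda$. The package of the agent with the larger $\tau$ contains $\Lambda$, by Step~\ref{st:price}(i). It equals $\Lambda$, by Step~\ref{st:price}(ii) with $h$ the other agent and $\beta$ the smaller $\tau$. So the agent with the smaller $\tau$ gets $B\sm\Lambda$. By (P2) she pays at most her own $\varepsilon$, and hence zero when that $\varepsilon$ is small. Thus her menu contains $(B\sm\Lambda,0)$.

Now take distinct lots $\Lambda_1,\Lambda_2\subseteq B$, and let $u_1=\lambda(\Lambda_1,2)$ and $u_2=\lambda(\Lambda_2,3)$. Either agent could instead name the other's lot with $\tau=1$. So agent $1$'s menu contains $(B\sm\Lambda_2,0)$, and agent $2$'s menu contains $(B\sm\Lambda_1,0)$. Agent $1$'s package is a subset of $B\sm\Lambda_2$, so by strategy-proofness it equals $B\sm\Lambda_2$. Likewise agent $2$ gets $B\sm\Lambda_1$. These packages share a third lot, a contradiction.
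\end{proof}

\begin{step}[Walrasian welfare]\label{st:dom}
Let $u$ be regular, and let $(\mu,p)$ be a minimum price equilibrium for $\cP$ at $u$. Then $u_i(f_i(u))\ge u_i(\mu(i),p_{\mu(i)})$ for all $i$. Moreover, under $f$ each winner of $(\mu,p)$ gets exactly one lot, and every other agent gets $\emptyset$.
\end{step}
\begin{proof}
Let $r=|\cP|$. The $r$ winners have positive equilibrium utility, by Lemma~\ref{l:walras}(i). So the second assertion follows from the first and Step~\ref{st:lots}(i).

Suppose that the first assertion fails for agent $k$. By IR she is a winner, and $\pi_k(\mu(k))>p_{\mu(k)}$. Choose $\delta_0>0$ such that $\pi_k(\mu(k))>p_{\mu(k)}+\delta_0$ and $v_h(\mu(h))>p_{\mu(h)}+\delta_0$ for every winner $h$. By continuity, choose $\delta_0>\delta_1>\dots>\delta_{4n+2}>0$ such that, for the original preferences,
\begin{equation}\label{e:delta}
u_h(L,p_L+\delta_s)<u_h(\mu(h),p_{\mu(h)}+\delta_{s+1})
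\end{equation}
for all winners $h$, lots $L$, and $s\le4n+1$. Let $H$ exceed all original valuations.

We change the winners' preferences one at a time, keeping $\mu$ and $p$ fixed and the profile regular. Each agent has a {\it grade} in $\{0,1,2\}$, and grade $0$ means that her preference is the original one. Every changed agent $h$ will have $v_h(L)<\delta_{4n+2}$ for all lots $L\ne\mu(h)$. Round $s$ starts with a winner $k$ of grade $0$ or $1$ such that, at the current profile,
\[
\pi_k(\mu(k))>p_{\mu(k)}+\delta_s.
\]
We have such an agent for round $0$. Each round produces one for the next round, as follows.

\medskip\noindent\textsc{Case 1:} {\it The menu of $k$ has a bundle $z$ containing at least two lots.}

Let $k$ report $\lst{z,(\mu(k),H)}$ and give her grade $2$. She gets $z$. The other $r-1$ winners share at most $r-2$ lots, so one of them, $h$, gets $\emptyset$. Thus $\pi_h(\mu(h))\ge v_h(\mu(h))$. If $h$ had grade $2$, this number would exceed $H$, and hence every other agent's valuation of $\mu(h)$. That contradicts Step~\ref{st:price}(i). So $h$ has grade $0$ or $1$. In both cases $v_h(\mu(h))>p_{\mu(h)}+\delta_{s+1}$, by the choice of $\delta_0$ or by the construction in Case~2. So $h$ can start round $s+1$.

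\medskip\noindent\textsc{Case 2:} {\it The menu of $k$ has no such bundle.}

Fix $y\in\mu(k)$ and a number $H'$ above all current valuations. Let $k$ report the priority preference that lists $(xy,H')$ for all $x\notin\mu(k)$, followed by $(y,p_{\mu(k)}+\delta_s)$. Give her grade $1$. No entry is available, so she does not get $y$.

By blocking and IR, the agent $h$ who gets $y$ receives a subset of $\mu(k)$ and pays more than $p_{\mu(k)}+\delta_s$. By IR again, $h$ is neither a changed agent nor a loser of $(\mu,p)$. So she is a winner of grade $0$. By \eqref{e:delta}, $\pi_h(\mu(h))>p_{\mu(h)}+\delta_{s+1}$, and $h$ can start round $s+1$.

\medskip
Grades never fall. A round fails to raise a grade only if it is in Case~2 and $k$ already has grade $1$. The next round then starts with an agent of grade $0$ and does raise a grade. So $4n+2$ rounds raise the sum of the grades by more than $2n$, which is impossible.
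\end{proof}

\begin{step}\label{st:end}
Completing the proof.
\end{step}

Let $u_{-i}$ be regular. Write $O=O_i(u_{-i})$ and $O^\cP=O^\cP_i(u_{-i})$. Within a menu no bundle dominates another. So to prove $O=O^\cP$, it suffices to show that each bundle in either menu is dominated by a bundle in the other. This is clear for $(\emptyset,0)$, so consider a bundle $z$ with a nonempty package.

Suppose that $z\in O^\cP$ is not dominated by any bundle in $O$. Then the report $\lst z$ gives $i$ less than her Walrasian utility, contrary to Step~\ref{st:dom}.

Suppose that $z\in O$ is not dominated by any bundle in $O^\cP$. Take a bundle $(L,0)\in O^\cP$ with zero payment. Let $i$ report $\lst{z,(L,0)}$ if $L\ne\emptyset$, and $\lst z$ if $L=\emptyset$. She gets $z$ under $f$. Under the MWEP mechanism she gets $(L,0)$, by (P3). (If $L=\emptyset$, this is the only bundle in $O^\cP$ with zero payment.)

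If $L=\emptyset$, this contradicts Step~\ref{st:dom}. If $L$ is a lot, its equilibrium price is zero. By Lemma~\ref{l:walras}(i), every other agent strictly prefers her equilibrium bundle to $(L,0)$. By Step~\ref{st:dom}, some agent gets exactly $L$ under $f$, and it can only be $i$. But then $(L,0)$ dominates $z$, a contradiction.

This proves part (i) of Theorem~\ref{th:main}. Part (ii) follows from Lemma~\ref{l:walras}(ii). The partition is unique, because its lots are the nonempty packages assigned at any regular profile. This proves Proposition~\ref{p:main}, and with it Theorem~\ref{th:main}. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{th:cont}}

We know that a $\cP$-MWEP mechanism is desirable. To prove that it is continuous, let $u^\nu\to u$. The minimum prices are bounded, by IR. So every subsequence has a further subsequence along which the assignment and the demand sets are constant and the prices converge. An option demanded along this subsequence is still demanded in the limit. Hence the limit is an equilibrium at $u$, and by Fact~\ref{f:under} its prices are the minimum ones. All allocations in $Z^{\min}_\cP(u)$ give the same utilities, so continuity follows.

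Conversely, let $f$ be desirable and continuous, and let $\cP$ be its partition from Theorem~\ref{th:main}. The utilities under $f$ and under a $\cP$-MWEP mechanism are continuous and agree on a dense set. So they agree at every profile. By considering the reports $\lst z$, we see that, at every $u_{-i}$, each bundle in either mechanism's menu is dominated by a bundle in the other's. The menus therefore coincide. Lemma~\ref{l:walras}(ii) gives $f(u)\in Z^{\min}_\cP(u)$ for every $u$. \hfill$\blacksquare$

\end{document}
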